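\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\BG}{\mathbb B_3}
\newcommand{\FG}{\mathfrak F}
\newcommand{\AM}{\mathrm A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title{The Alexander polynomial of a trigonal curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trigonal curve, Alexander polynomial, Burau representation,
modular group}
\subjclass[2020]{Primary: 14H30; Secondary: 14H45, 20F36}

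\begin{document}

\begin{abstract}
Degtyarev determined the rational Alexander polynomials of irreducible
non-isotrivial generalized trigonal curves and bounded the roots of the
Alexander polynomials in positive characteristic. We give short proofs of
both theorems that need no computer. Over $\Q$, the bound comes from the
trace of one braid and the genus of $X_0(15)$. Over $\F_p$, it comes from
counting fixed points on a projective line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A trigonal curve with nonconstant $j$-invariant has large monodromy, and so
its complement has a small fundamental group. In~\cite{D1}, Degtyarev
deduced from this that the Alexander polynomial of an irreducible such curve
has only four nontrivial values, whatever the degree and the singularities.
His proof encodes subgroups of the modular group by ribbon graphs and sorts
their vertices into local types in order to bound the order of a root. The
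cases that remain are settled by resultants and coset enumeration in
\texttt{Maple} and by tables of congruence subgroups. The sequel~\cite{D2}
refines this method and is also computer aided. We show that the two main
theorems of~\cite{D1} can be proved without any of these tools.

\subsection{The subject}
Let $\Sigma_d\to\PP^1$ be a Hirzebruch surface with exceptional section $E$,
$E^2=-d\le0$. A \emph{generalized trigonal curve} is a reduced curve
$C\subset\Sigma_d$ of degree three over the base, having neither $E$ nor a
fiber as a component. It is \emph{genuine} if $C\cap E=\varnothing$. A fiber
is \emph{nonsingular} if it meets $C\cup E$ in four distinct points. The curve
is \emph{isotrivial} if the $j$-invariant of these four points is constant.

Fix a nonsingular fiber $F_0$ and put
$\pi=\pi_1(\Sigma_d\smallsetminus(C\cup E\cup F_0))$. Let
$\deg\colon\pi\to\Z$ send each meridian of $C$ to $1$. The \emph{Alexander
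module} $\AM_C$ is the abelianization of $\Ker\deg$. It is a module over
$\Lambda=\Z[t,t^{-1}]$, where $t$ is the conjugation by a meridian. For a
non-isotrivial curve, $\AM_C$ is a finitely generated abelian group
(Lemma~\ref{lem.k}). The \emph{Alexander polynomials}
$\Delta_C=\Delta_{C,0}$ and $\Delta_{C,p}$ are the characteristic polynomials
of $t$ on $\AM_C\otimes\Q$ and $\AM_C\otimes\F_p$, respectively.

For a nonzero element $\xi$ of a field $K$, let
$\AM_C(\xi)=\AM_C\otimes_\Lambda K$, with $t$ acting on $K$ as $\xi$. The
letter $N$ always stands for the multiplicative order $\ord(-\xi)$, and
$\Phi_n$ is the $n$-th cyclotomic polynomial.

\subsection{Principal results}
The following two statements are the theorems of \cite[\S1.3]{D1}.

\begin{theorem}\label{th.0}
Let $C$ be an irreducible non-isotrivial generalized trigonal curve with
$\Delta_C\ne1$. Then $\Delta_C$ is one of $\Phi_6$, $\Phi_6^2$, $\Phi_{10}$,
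$\Phi_{10}^2$. Each of these polynomials occurs for an irreducible
non-isotrivial genuine trigonal curve.
\end{theorem}

\begin{theorem}\label{th.p}
Let $C$ be a non-isotrivial generalized trigonal curve, let $p$ be a prime,
and let $\xi\in\bar\F_p$ be a root of $\Delta_{C,p}$.
\begin{enumerate}
\item Either $N\le10$, or $(p,N)$ is one of the four pairs in
Table~\ref{tab}. In the latter case, the minimal polynomial of $\xi$ is one of
the fourteen listed there.
\item If $C$ is irreducible, then $\dim\AM_C(\xi)=1$, unless $N\in\{3,5\}$,
or $N=1$ and $p\in\{3,5\}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{The exceptional pairs}\label{tab}
\begin{tabular}{rrl}
$p$&$N$&Irreducible factors of $\Phi_N(-t)$ over $\F_p$\\\hline
$2$&$15$&$t^4+t+1$,\ \ $t^4+t^3+1$\\
$5$&$12$&$t^2+2t+4$,\ \ $t^2+3t+4$\\
$13$&$12$&$t+2$,\ \ $t+6$,\ \ $t+7$,\ \ $t+11$\\
$19$&$18$&$t+2$,\ \ $t+3$,\ \ $t+10$,\ \ $t+13$,\ \ $t+14$,\ \ $t+15$
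\end{tabular}
\end{table}

In~\cite{D1}, the exception $N=1$, $p\in\{3,5\}$ is recorded in the addendum
following the theorem rather than in the theorem itself. It cannot be
omitted, see Remark~\ref{rem.N=1}. We do not reprove the two addenda
of~\cite{D1}, nor the treatment of $7\le N\le10$, $p>0$, in~\cite{D2}.

Theorem~\ref{th.0} is proved in Section~\ref{S.0} and Theorem~\ref{th.p} in
Section~\ref{S.p}. The two proofs are independent.

\subsection{Idea of the proof}
The starting point is that of~\cite{D1}. A root $\xi$ gives a vector fixed by
the monodromy group in the Burau representation at $t=\xi$
(cf.~\cite{Libgober}), and the image of this group in $\PSL(2,\Z)$ has finite
index and genus zero~\cite{D3}.

Over $\Q$, finite index alone excludes $N=1$ and all $N\ge7$. Indeed, after a
Galois conjugation, the braid $\sigma_1\sigma_2^{-1}$ has determinant $1$ and
trace $1+2\cos(2\pi/N)>2$. Essentially the same braid is used
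in~\cite[\S6]{D1} for $N=7$ and $9$, with a computer check, and an argument
for all $N\ge7$ is asked for there. The inequality reflects the known relation
between the Burau representation at roots of unity and triangle groups,
see~\cite{FK}. The values $N=2,4,6$ are excluded by Zariski's observation on
roots of prime power order~\cite{Zariski}. The factors $\Phi_6$ and
$\Phi_{10}$ are separated by reduction to $t=-1$, the specialization studied
in~\cite{D3}. The examples come from Klein's tetrahedral and icosahedral
identities~\cite{Klein}.

Over $\F_p$, we keep only the line spanned by the fixed vector. A nontrivial
projective transformation of $\PP^1$ has at most two fixed points. For
$N\ge11$, the Riemann--Hurwitz formula then leaves room for at most $2N+2$
points in the orbit of this line, and Dickson's theorem identifies the orbit.
\"U\c{c}er~\cite{Ucer} uses orbits on projective lines over local rings in his
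study of the case $\xi=-1$. Similar counts on $\PP^1(\F_q)$ underlie the
enumeration of triangular modular curves by Duque-Rosero and
Voight~\cite{DV}. We use no results of these two papers.

Sections~\ref{S.braid} and~\ref{S.curves} contain known material. Apart from
classical facts about the braid and modular groups, we quote only the
Zariski--van Kampen theorem and, for Theorem~\ref{th.p}(1), Dickson's theorem.

\section{The braid group}\label{S.braid}

\subsection{The Burau representation}
Let $\FG$ be the free group on $\alpha_1,\alpha_2,\alpha_3$, with
$\deg\alpha_i=1$. The generator $\sigma_i$, $i=1,2$, of the braid group $\BG$
acts on $\FG$ by $\alpha_i\mapsto\alpha_i\alpha_{i+1}\alpha_i^{-1}$,
$\alpha_{i+1}\mapsto\alpha_i$. This action fixes
$\rho=\alpha_1\alpha_2\alpha_3$.

The abelianization $\AM$ of $\Ker(\deg\colon\FG\to\Z)$ is a free
$\Lambda$-module with basis $[\alpha_2\alpha_1^{-1}]$,
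$[\alpha_3\alpha_2^{-1}]$. The group $\BG\cdot\Inn\FG$ acts on $\AM$. Inner
automorphisms act as powers of $t$, and
\begin{equation}\label{eq.Burau}
\sigma_1=\begin{bmatrix}-t&1\\0&1\end{bmatrix},\quad
\sigma_2=\begin{bmatrix}1&0\\t&-t\end{bmatrix},\quad
\sigma_1\sigma_2=\begin{bmatrix}0&-t\\t&-t\end{bmatrix},\quad
\sigma_1\sigma_2\sigma_1=\begin{bmatrix}0&-t\\-t^2&0\end{bmatrix}.
\end{equation}
One has $(\sigma_1\sigma_2)^3=t^3\,\mathrm{id}$. We let these matrices,
evaluated at $t=\xi\in K^*$, act on the row vectors $w\in K^2$, which are the
$\Lambda$-linear maps $\AM\to K$.

\subsection{The modular group}
The quotient of $\BG\cdot\Inn\FG$ by $\Inn\FG$ is
$\BG/\langle(\sigma_1\sigma_2)^3\rangle$. The substitution $t=-1$ identifies
it with $\Gamma=\PSL(2,\Z)$. Images in $\Gamma$ are denoted by a bar. With
$X=\bar\sigma_1\bar\sigma_2$ and $Y=\bar\sigma_1\bar\sigma_2\bar\sigma_1$, one
has $\Gamma=\langle X,Y\mid X^3=Y^2=1\rangle$ and $\bar\sigma_1=X^{-1}Y$.
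Since scalars act trivially on lines, each $\xi\in K^*$ defines an action of
$\Gamma$ on $\PP^1(K)$.

A subgroup of $\Gamma$ is \emph{of genus zero} if it has finite index and its
modular curve (the compactified quotient of the upper half plane) is rational.

\begin{lemma}\label{lem.RH}
Let $\Gamma$ act transitively on a set $\Omega$, and assume that a subgroup
of genus zero fixes a point of $\Omega$. Then
\[
|\Omega|=3e_2+4e_3+6h-12,
\]
where $e_2$ and $e_3$ are the numbers of fixed points of $Y$ and $X$,
respectively, and $h$ is the number of orbits of $\bar\sigma_1$.
\end{lemma}

\begin{proof}
The modular curve of the stabilizer of that point is covered by a rational
curve, so it is rational. It covers the $j$-line with degree $|\Omega|$, and
the three branch values have $\frac12(|\Omega|+e_2)$,
$\frac13(|\Omega|+2e_3)$, and $h$ preimages. By the Riemann--Hurwitz formula,
these numbers add up to $|\Omega|+2$.
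\end{proof}

\section{Trigonal curves}\label{S.curves}

\subsection{Braid monodromy}
Identify $\Sigma_d\smallsetminus(E\cup F_0)$ with $\C^2$ so that the fibers
are the lines $x=\mathrm{const}$. Then $C$ has an equation $f(x,y)=0$, cubic
in $y$, and the degree of a loop is the winding number of $f$ along it.
Choose a nonsingular reference fiber and identify its fundamental group,
after removing $C\cup E$, with $\FG$. Choose also lassoes
$\gamma_1,\dots,\gamma_r$ about the singular fibers that form a geometric
basis in the $x$-line. Along $\gamma_i$, the three roots of $f$ trace a braid
$b_i\in\BG$.

\begin{theorem}[Zariski--van Kampen~\cite{vK}; see \cite{D4}, {\cite[\S3]{D3}}]
\label{th.vK}
There are elements $g_i\in b_i\cdot\Inn\FG$, generating a group $G$, such that
the inclusion of the reference fiber induces an isomorphism
\[
\FG\big/\langle\!\langle g(\alpha)\alpha^{-1}\mid g\in G,\ \alpha\in\FG
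\rangle\!\rangle\cong\pi.
\]
If $C$ is genuine, one can take $g_i=b_i$, and the product of all $b_i$ in a
suitable order is $(\sigma_1\sigma_2)^{3d}$.
\end{theorem}

From now on, $C$ is non-isotrivial and $\bar G\subset\Gamma$ is the image of
$G$.

\begin{lemma}[see~\cite{D3}]\label{lem.genus}
The group $\bar G$ is of genus zero.
\end{lemma}

\begin{proof}
The group $\bar G$ is the monodromy group of the period ratio $\tau(x)$ of the
elliptic curves $z^2=f(x,y)$. The nonconstant rational function $j(x)$ is a
finite unramified covering over the complement $U$ of a finite subset of the
$j$-line. We include in this subset the three branch values and the images of
the singular fibers and of $F_0$. Then $\pi_1(U)$ maps onto $\Gamma$, and its
finite index subgroup $\pi_1(j^{-1}U)$ maps onto $\bar G$. Hence $\bar G$ has
finite index. The function $\tau$ lifts $j$ to a nonconstant map from $\PP^1$
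to the modular curve of $\bar G$, which is therefore rational.
\end{proof}

\subsection{The Alexander module}
By Theorem~\ref{th.vK}, $\AM_C$ is the quotient of $\AM$ by the submodule
generated by the classes $[g(\alpha)\alpha^{-1}]$, $g\in G$, $\alpha\in\FG$.

\begin{lemma}\label{lem.k}
One has $t^k=1$ on $\AM_C$ for some $k>0$.
\end{lemma}

\begin{proof}
In the coordinates $x'=1/x$, $y'=y/x^d$ near $F_0$ one has $f=x^kf'(x',y')$,
where $f'$ is a local equation of $C$ and $k=C\cdot E+3d$. If $k=0$, then $f$
does not depend on $x$ and $C$ is isotrivial. Thus $k>0$, and a small circle
$\mu$ about $F_0$, suitably oriented, has degree $k$. Since $F_0$ is
nonsingular, the complement of $C\cup E$ is a trivial fibration over a disk
about $x'=0$. Hence $\mu$ commutes with the group of a nearby fiber, and this
group generates $\pi$. So $t^k$, which is the conjugation by $\mu$, is trivial.
\end{proof}

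For $\xi\in K^*$, let $W(\xi)\subset K^2$ be the space of $\Lambda$-linear
maps $\AM\to K$ that factor through $\AM_C$. It is dual to $\AM_C(\xi)$. Thus
$\xi$ is a root of $\Delta_{C,p}$, $p=\operatorname{char}K$, if and only if
$W(\xi)\ne0$. For $p=0$, Lemma~\ref{lem.k} shows that $t$ is semisimple. In
this case, each root $\xi$ is a root of unity, and its multiplicity is
$\dim W(\xi)\le2$.

\begin{lemma}\label{lem.W}
The spaces $W(\xi)$ have the following properties.
\begin{enumerate}
\item Each vector of $W(\xi)$ is fixed by $G$. If $G\subset\BG$ and
$\xi^2+\xi+1\ne0$, then each vector fixed by $G$ lies in $W(\xi)$.
\item If $\xi\in\C$ is a root of unity and $\varphi\colon\Z[\xi]\to K$ is a
ring homomorphism, then $\dim W(\varphi(\xi))\ge\dim W(\xi)$.
\item If $C$ is irreducible, then $W(1)=0$ over every field.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\alpha\in\Ker\deg$ one has
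$[g(\alpha)\alpha^{-1}]=(g-1)[\alpha]$, which gives the first assertion. For
the second we argue as in~\cite[\S2]{D1}. Let $w$ be fixed by a braid $g$,
and put $c(\alpha)=w[g(\alpha)\alpha^{-1}]$. Then
$c(\alpha\alpha')=c(\alpha)+\xi^{\deg\alpha}c(\alpha')$ and $c$ vanishes on
$\Ker\deg$. Hence $c(\alpha)$ depends on $\deg\alpha$ only. Since $g$ fixes
$\rho$,
\[
0=c(\rho)=c(\alpha_1^3)=(1+\xi+\xi^2)\,c(\alpha_1).
\]
So $c(\alpha_1)=0$, and $c$ vanishes identically.

(2) Both spaces are defined by the same linear system with coefficients in
$\Lambda$. A minor that vanishes at $\xi$ also vanishes at $\varphi(\xi)$.

(3) All meridians are conjugate, so $\Ker\deg=[\pi,\pi]$. As $\pi/\Ker\deg$ is
cyclic, $[\pi,\pi]=[\pi,\Ker\deg]$. This means that $\AM_C=(t-1)\AM_C$.
\end{proof}

\section{Proof of Theorem~\ref{th.0}}\label{S.0}

\subsection{The roots}

\begin{lemma}\label{lem.trace}
Each root $\xi\in\C$ of $\Delta_C$ has $2\le N\le6$.
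\end{lemma}

\begin{proof}
Since $\Delta_C$ has rational coefficients, we may replace $\xi$ with its
Galois conjugate $-e^{2\pi i/N}$. Let $\beta=\sigma_1\sigma_2^{-1}$. By
Lemma~\ref{lem.genus}, one has $\bar\beta^{\,l}\in\bar G$ for some $l>0$, so
that an element of $G$ acts on $\AM$ as $t^a\beta^l$ for some $a\in\Z$. This
element fixes a nonzero vector of $W(\xi)$. Hence $\beta(\xi)$ has an
eigenvalue of absolute value $1$. On the other hand, by~\eqref{eq.Burau},
\[
\det\beta(\xi)=1,\qquad
\tr\beta(\xi)=1-\xi-\xi^{-1}=1+2\cos\frac{2\pi}N.
\]
If $N=1$ or $N\ge7$, the trace exceeds $2$, and the eigenvalues are
$\lambda^{\pm1}$ with $\lambda>1$. This is a contradiction.
\end{proof}

\subsection{The four values}\label{s.four}
Let $C$ be irreducible. If $N=2$, $4$, or $6$, then $\xi$ has order $1$, $4$,
or $3$, respectively. Since $\Phi_1(1)=0$, $\Phi_4(1)=2$, and $\Phi_3(1)=3$,
there is a homomorphism from $\Z[\xi]$ to $\F_2$ or $\F_3$ sending $\xi$ to
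$1$. By Lemma~\ref{lem.W}(2) and~(3), $\xi$ is not a root. Only $N=3$ and
$N=5$ remain, and so $\Delta_C=\Phi_6^a\Phi_{10}^b$ with $a,b\le2$.

Suppose that both $a$ and $b$ are positive. Since $\Phi_6(-1)=3$ and
$\Phi_{10}(-1)=5$, Lemma~\ref{lem.W}(2) gives $W(-1)\ne0$ over both $\F_3$ and
$\F_5$. By Lemma~\ref{lem.W}(1), the group $\bar G$ fixes a point of
\[
\Omega=\PP^1(\F_3)\times\PP^1(\F_5),
\]
on which $\Gamma$ acts in the standard way. This action is transitive, as
$\SL(2,\Z)$ maps onto $\SL(2,\Z/15)$. The element $Y$ has no fixed points on
the first factor, $X$ has none on the second, and the orbits of $\bar\sigma_1$
have lengths $1$, $3$, $5$, $15$. Lemma~\ref{lem.RH} gives $24=6\cdot4-12$,
which is false. (In other words, $X_0(15)$ is not rational.) This proves the
first assertion of the theorem.

\subsection{Realizability}\label{s.examples}
For $N=3$, put $d=2$ and
\[
u=1+8x,\qquad v=1-20x-8x^2,\qquad\text{so that}\quad u^3-v^2=64x(1-x)^3.
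\]
For $N=5$, put $d=10$ and
\begin{gather*}
u=x^4-228x^3+494x^2+228x+1,\\
v=x^6+522x^5-10005x^4-10005x^2-522x+1,\\
\text{so that}\quad u^3-v^2=-1728x(x^2+11x-1)^5.
\end{gather*}
These are forms of Klein's identities~\cite{Klein}. In both cases, $u$ is
prime to $u^3-v^2$. (For $N=5$, one has $u\equiv5^5x^2$ modulo $x^2+11x-1$.)
For $s=1$ or $s=N$, consider the curve
\[
C_{N,s}\colon\quad y^3-3u(x^s)\,y+2v(x^s)=0.
\]
The coefficients have degrees at most $2d$ and $3d$, so this is a genuine
trigonal curve in $\Sigma_d$. It is not isotrivial, since its $j$-invariant,
a constant multiple of $u^3/(u^3-v^2)$ evaluated at $x^s$, has poles.

At a zero of order $\nu$ of the discriminant $108(u^3-v^2)(x^s)$, exactly two
roots of the cubic collide. There, the curve has local form $y^2=x^\nu$, and
the braid monodromy is conjugate to $\sigma_1^\nu$. All these zeros have
$\nu=N$, except that for $s=1$ the zero $x=0$ has $\nu=1$.

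The fiber $x=\infty$ is nonsingular for $C_{3,3}$, whose discriminant has
degree $12=6d$. For $C_{5,5}$ it is one more fiber with $\nu=5$, since the
discriminant has degree $6d-5$ and $\deg u(x^5)=2d$. As $N$ is odd, $C_{N,N}$
is unibranch at each point. Any two curves in $\Sigma_d\smallsetminus E$,
$d>0$, that are closed in $\Sigma_d$ must meet. Hence $C_{N,N}$ is irreducible,
and so is its image $C_{N,1}$ under $(x,y)\mapsto(x^N,y)$.

Now take for $F_0$ any nonsingular fiber. By the last statement of
Theorem~\ref{th.vK}, the group $G$ is generated by $(\sigma_1\sigma_2)^{3d}$
and the monodromies about the singular fibers other than $x=\infty$. Let $\xi$
be a root of $\Phi_{2N}$. Then $(\sigma_1\sigma_2)^{3d}$ acts as $\xi^{3d}=1$.
The braid $\sigma_1^N$ also acts trivially, as $\sigma_1$ has distinct
eigenvalues $1$ and $-\xi$. So the image of $G$ is trivial if $s=N$, and is
generated by one conjugate of $\sigma_1$ if $s=1$. By Lemma~\ref{lem.W}(1),
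$\dim W(\xi)$ equals $2$ and $1$, respectively. By Subsection~\ref{s.four},
there are no other factors. Therefore
\[
\Delta_{C_{N,1}}=\Phi_{2N},\qquad\Delta_{C_{N,N}}=\Phi_{2N}^2,\qquad N=3,5,
\]
and Theorem~\ref{th.0} is proved.\qed

\section{Proof of Theorem~\ref{th.p}}\label{S.p}

\subsection{Counting fixed points}
Let $K=\bar\F_p$, and let $H\subset\PGL(2,K)$ be the image of $\Gamma$ at
$t=\xi$. It is a finite group. None of the matrices in~\eqref{eq.Burau} is
scalar at $t=\xi$, so each of $X$, $Y$, $\bar\sigma_1$ has at most two fixed
points on $\PP^1(K)$. The order of $\bar\sigma_1$ in $H$ is
\[
n=N\quad\text{if $N>1$},\qquad n=p\quad\text{if $N=1$},
\]
and each of its orbits other than a fixed point has length $n$.

Pick a nonzero vector $w\in W(\xi)$, and let $\Omega\subset\PP^1(K)$ be the
orbit of the line $Kw$. This line is fixed by $\bar G$, so Lemma~\ref{lem.RH}
applies. Let $\bar\sigma_1$ have $e_\infty$ fixed points and $m$ other orbits
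in $\Omega$. Then $|\Omega|=e_\infty+mn$ and $h=e_\infty+m$, and we obtain
\begin{equation}\label{eq.count}
(n-6)\,m=3e_2+4e_3+5e_\infty-12,\qquad 0\le e_2,e_3,e_\infty\le2.
\end{equation}

\subsection{The case $N\ge11$}
We use the following classical result.

\begin{theorem}[Dickson~\cite{Dickson}; see {\cite[Theorems B and C]{Faber}}]
A finite subgroup of $\PGL(2,\bar\F_p)$ fixes a point of $\PP^1(\bar\F_p)$, or
is dihedral, or is isomorphic to $A_4$, $S_4$, or $A_5$, or is conjugate to
$\PSL(2,\F_q)$ or $\PGL(2,\F_q)$ for a power $q$ of $p$.
\end{theorem}

Assume that $N\ge11$, so that $n=N$. If $H$ fixed a point, the conjugate braids
$\sigma_1$ and $\sigma_2$ would act on the corresponding line by the same
scalar $\lambda\in\{1,-\xi\}$. Then $\lambda^6=\xi^3$, whence $\xi^3=1$ and
$N\le6$. The group $H$ is not dihedral, since it is normally generated by an
element of order $N>2$. It is not $A_4$, $S_4$, or $A_5$, since $N>5$. Thus,
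in a suitable coordinate $z$ on the line, $H$ is $\PSL(2,\F_q)$ or
$\PGL(2,\F_q)$. Elements of these groups have order at most $q+1$, so
$q\ge N-1$.

The right hand side of~\eqref{eq.count} is at most $12$. Hence $m\le2$ and
$|\Omega|\le2N+2$. The transformations $z\mapsto a^2z+b$, $a\in\F_q^*$,
$b\in\F_q$, form a subgroup of $H$ that acts freely outside $\PP^1(\F_q)$. So
an orbit outside $\PP^1(\F_q)$ has at least
\[
\tfrac12q(q-1)\ge\tfrac12(N-1)(N-2)>2N+2
\]
points. It follows that $\Omega=\PP^1(\F_q)$ and, in particular, $m\ge1$.

The left hand side of~\eqref{eq.count} is now at least $5$, which forces
$e_\infty>0$. Thus one of the two fixed points of $\bar\sigma_1$ is rational
over $\F_q$, and then so is the other. We conclude that $e_\infty=2$ and
\[
q=mN+1,\qquad(N-6)\,m=3e_2+4e_3-2\in\{5,6,8,9,12\}.
\]
The solutions with $N\ge11$ are
\[
\begin{array}{c|cccccc}
m&1&1&1&1&1&2\\
N&11&12&14&15&18&12\\
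q&12&13&15&16&19&25
\end{array}
\]
Since $q$ is a power of $p$, the pair $(p,N)$ is $(13,12)$, $(2,15)$,
$(19,18)$, or $(5,12)$. The minimal polynomial of $\xi$ divides $\Phi_N(-t)$,
so it is one of those in Table~\ref{tab}. This proves part~(1).

\subsection{The dimension}
Let $C$ be irreducible, and assume that $\dim\AM_C(\xi)\ne1$. Then
$W(\xi)=K^2$, and $\bar G$ lies in the kernel of $\Gamma\to H$. Since $K$ is
infinite, we can choose $w$ so that $H$ acts freely on $\Omega$. Then
$e_2=e_3=e_\infty=0$, and~\eqref{eq.count} reads $(6-n)m=12$. Hence
$2\le n\le5$ and $|H|=12n/(6-n)$. This is the order of the spherical triangle
group
\[
\langle X,Y\mid X^3=Y^2=(X^{-1}Y)^n=1\rangle,
\]
of which $H$ is a quotient. So the kernel of $\Gamma\to H$ is normally
generated by $\bar\sigma_1^n$. If $n$ were even, the monodromy would not
permute the three roots of $f$, and $C$ would be reducible. Therefore $n=3$ or
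$5$, which is the assertion of part~(2).\qed

\begin{remark}\label{rem.N=1}
For $p=3$ or $5$, the curve $C_{p,p}$ of Subsection~\ref{s.examples} has
$\dim W(-1)=2$ over $\F_p$. This follows from Lemma~\ref{lem.W}(2), since
$\Phi_{2p}(-1)=p$. Thus the exception $N=1$ in Theorem~\ref{th.p}(2) does
occur.
\end{remark}

\begin{thebibliography}{99}

\bibitem{D4}
A.~Degtyarev, \emph{The fundamental group of a generalized trigonal curve},
Osaka J. Math. \textbf{48} (2011), 749--782.

\bibitem{D3}
A.~Degtyarev, \emph{Dihedral coverings of trigonal curves}, Indiana Univ.
Math. J. \textbf{61} (2012); arXiv:1005.1038.

\bibitem{D1}
A.~Degtyarev, \emph{The Alexander module of a trigonal curve}, Rev. Mat.
Iberoam. \textbf{30} (2014), 25--64; arXiv:1008.2550.

\bibitem{D2}
A.~Degtyarev, \emph{The Alexander module of a trigonal curve. II},
arXiv:1202.3896.

\bibitem{Dickson}
L.~E. Dickson, \emph{Linear groups with an exposition of the Galois field
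theory}, Teubner, Leipzig, 1901, Chapter XII.

\bibitem{DV}
J.~Duque-Rosero and J.~Voight, \emph{Triangular modular curves of small
genus}, arXiv:2203.08593.

\bibitem{Faber}
X.~Faber, \emph{Finite $p$-irregular subgroups of $\mathrm{PGL}_2(k)$},
arXiv:1112.1999.

\bibitem{FK}
L.~Funar and T.~Kohno, \emph{On Burau representations at roots of unity},
arXiv:0907.0568.

\bibitem{vK}
E.~R. van Kampen, \emph{On the fundamental group of an algebraic curve},
Amer. J. Math. \textbf{55} (1933), 255--260.

\bibitem{Klein}
F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der
Gleichungen vom f\"unften Grade}, Teubner, Leipzig, 1884.

\bibitem{Libgober}
A.~Libgober, \emph{Invariants of plane algebraic curves via representations
of the braid groups}, Invent. Math. \textbf{95} (1989), 25--30.

\bibitem{Ucer}
M.~\"U\c{c}er, \emph{On the Alexander invariants of trigonal curves},
arXiv:2003.05802.

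\bibitem{Zariski}
O.~Zariski, \emph{On the linear connection index of the algebraic surfaces
$z^n=f(x,y)$}, Proc. Nat. Acad. Sci. USA \textbf{15} (1929), 494--501.

\end{thebibliography}

\end{document}
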